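# Unconditional equidistribution, second moments and non-vanishing for central standard L-values on O(m,2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsuzuki proved that the Satake parameters of holomorphic cusp forms on O(m,2), m odd, equidistribute when weighted by Bessel periods and central standard L-values. His proof assumes that tempered forms have non-negative central values and that non-tempered forms contribute negligibly. We remove both assumptions. We also evaluate the second moment for every m ≥ 3 and prove a positive weighted proportion of non-vanishing.

## 1. Results

### Setting

We follow Tsuzuki [T]. Let $\mathcal L=\mathbb Z\varepsilon_1\oplus\mathcal L_1\oplus\mathbb Z\varepsilon_1'$ be a maximal even lattice of signature $(m,2)$, $m\ge3$, and Witt index two. Here $\varepsilon_1,\varepsilon_1'$ is a hyperbolic pair. Put $Q[v]=\langle v,v\rangle$ and $\rho=(m-1)/2$. Fix a primitive $\xi\in\mathcal L_1^*$ such that $Q[\xi]=-\Delta<0$, the lattice $\mathcal L_1\cap\xi^\perp$ is maximal, and $2\xi\in\mathcal L_1$.

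Let $G=O(Q)$, let $H$ be the stabilizer of $\xi$, and let $H_0\subset H$ be the definite orthogonal group of $\mathcal L_1\cap\xi^\perp$. Let $K\subset G(\mathbb A_f)$ be the discriminant kernel and $K_0=K\cap H_0(\mathbb A_f)$.

Fix an irreducible automorphic representation $\mathcal U$ of $H_0(\mathbb A)$, trivial at infinity. There is $h_*\in H_0(\mathbb A_f)$ with $-h_*\in K$. Right translation by $h_*$ is the involution $\tau$ of $\mathcal U^{K_0}$ from [T, §2.9]. Fix a unit eigenvector $f$ of $\tau$. The weight $l$ tends to infinity through integers with $\tau f=(-1)^lf$.

Let $\mathcal B_l$ be an orthonormal Hecke eigenbasis of the holomorphic cusp forms of weight $l$ and level $K$. Write $a_F=a_F^f(\xi)$ for the Whittaker–Bessel coefficient and $L_F=L_{\rm fin}(F,1/2)$. Define
$$\mathbb E_l[x]=\sum_{F\in\mathcal B_l}|a_F|^2x_F\Big/\sum_{F\in\mathcal B_l}|a_F|^2 .$$

Put $Z(s)=L_{\rm fin}(\mathcal U,1+s)\zeta(1+2s)^\iota$, where $\iota=0$ for odd $m$ and $\iota=1$ for even $m$. If $Z(0)=0$, then every $a_FL_F$ vanishes (see §2). We therefore assume
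$$Z(s)\sim Z_0s^{-r}\quad(s\to0),\qquad Z_0\neq0,\quad r\in\{0,1\}.$$

Call $p$ *unramified* if $p\nmid\#(\mathcal L^*/\mathcal L)$ and $\Delta\in\mathbb Z_p^\times$. For such $p$, write $L_p(\mathcal U,s)=\prod_i(1-\beta_{p,i}p^{-s})^{-1}$, and let $\mathfrak X_p$ be the compact space of Satake parameters of unitary spherical representations of $G(\mathbb Q_p)$. For a finite set $S$ of unramified primes, $\nu_S(F)\in\mathfrak X_S=\prod_{p\in S}\mathfrak X_p$ is the parameter of $F$.

In §4 we define a measure $\Lambda_S$ of total mass one on $\mathfrak X_S$. When $\mathcal U$ is tempered over $S$, it is Tsuzuki's explicit positive measure [T, (1.5)].

### Previous results

For $\mathcal U$ tempered over $S$, Tsuzuki computed the first moment twisted by a fixed Hecke operator [T, Theorems 1.1, 1.2]. For odd $m$ and $\xi\in\mathcal L_1$, he deduced equidistribution, and the existence of one form with $a_FL_F\ne0$ and $\nu_S(F)$ in a given open set [T, Theorem 1.4, Corollary 1.5]. These deductions assume the two conjectures [T, (1.8), (1.9)] described in the abstract.

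More is known for Siegel modular forms, the case $m=3$.

- Tsuzuki [T2] proved equidistribution unconditionally, using the non-negativity known there. Kuga and Tsuzuki [KT] treated square-free level.
- Blomer [B] evaluated the second moment for discriminant $-4$ with a power saving. He obtained a weighted non-vanishing proportion $\gg1/\log l$ and remarked that mollifiers could be inserted.
- Zhao [Z] studied non-vanishing through low-lying zeros. Blomer and Das [BD] evaluated a mixed moment.

For $m\ge4$ I know of no result on these questions beyond [T].

### New results

**Theorem 1.** For every $m\geq3$, with no temperedness assumption on $\mathcal U$, and for every fixed Hecke operator $\phi$ at $S$,
$$\mathbb E_l[\hat\phi L]=\big(2Z_0\Lambda_S(\hat\phi)+o(1)\big)(\log l)^r,\qquad \mathbb E_l|L|^2\sim\frac{4|Z_0|^2}{2r+1}(\log l)^{2r+1}.$$

The next theorem uses a weak condition on the fixed representation $\mathcal U$:

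**(G)** $|\beta_{p,i}|\le p^{1/2}$ for all $i$ and all but finitely many $p$.

**Theorem 2.** Let $m\ge3$ have either parity, and assume (G).

(a) $\mathbb E_l|L|\asymp(\log l)^r$.

(b) For every continuous $\alpha$ on $\mathfrak X_S$,
$$\frac{\mathbb E_l[\alpha(\nu_S)L]}{2Z_0(\log l)^r}\longrightarrow\Lambda_S(\alpha).$$

(c) For every open $\mathcal N\subset\mathfrak X_S$ meeting the support of $\Lambda_S$,
$$\liminf_{l\to\infty}\mathbb E_l\big[\mathbf 1(L_F\neq0,\ \nu_S(F)\in\mathcal N)\big]>0 .$$

**Theorem 3.** If $m$ is odd and $\mathcal U$ is tempered at one unramified prime, then (G) holds. Consequently, **Theorem 1.4 and Corollary 1.5 of [T] hold without the conjectures (1.8) and (1.9)**. For $S\ne\emptyset$, the single form in that corollary can be replaced by a positive weighted proportion of forms.

We bypass the two conjectures rather than prove them. The main point is Theorem 2(a), which bounds the total variation of the weighted measures.

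For even $m$, (G) remains a hypothesis. In that case the pole of $\zeta(1+2s)$ also produces a factor $\log l$ that is missing from the printed [T, Theorem 1.1]. Our proofs of Theorems 1 and 2 do not use that theorem.

**Method.** We split $L_F$ into a short Dirichlet polynomial and a period over $H$. The first part is handled by a Petersson formula, derived from the Bergman kernel as in [KL], with local measures as in [KST]. For the second we restrict the Bergman kernel to a Lagrangian submanifold, an idea familiar from [BPU]. We then use the truncated exponentials of Radziwiłł and Soundararajan [RS].

Throughout, $C$ denotes constants depending only on the fixed data $\mathcal L,\xi,f$. The constants $A,B$ may be taken arbitrarily large.

## 2. Standard input

Let $P$ be the stabilizer of $\mathbb Q\varepsilon_1$, with unipotent radical $N=\{u(v):v\in\mathcal L_1\otimes\mathbb Q\}$. Put $a(t)=\operatorname{diag}(t,1_m,t^{-1})$, $P^\xi=P\cap H$, $N^\xi=N\cap H$, and $\psi_\xi(u(v))=\psi(\langle v,\xi\rangle)$. Brackets, as in $[H]$, denote adelic quotients. At finite places, Haar measures give the intersection with $K$ volume one.

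We take $z_0=-i\sqrt{2/\Delta}\,\xi$ as base point of the tube domain, and set $\kappa=2\pi\sqrt{2\Delta}$. For $y>0$ and $n\ge1$, let $a(y,n)=a(t)$ with $t_\infty=y$ and $t_f=n$.

### The Rankin–Selberg integral

We use the following results of Sugano [S] and Murase–Sugano [MS]. They are recalled, with the growth estimates, in [T, §§2.11–2.12, 13.2–13.3].

Define
$$D_F(s)=\frac{L_{\rm fin}(F,\frac12+s)}{Z(s)}=\sum_{n\ge1}b_F(n)n^{-1/2-s}.$$
The coefficients are multiplicative. Unitarity gives $b_F(n)\ll n^C$, uniformly in $F$. Sugano's identity reads
$$\int_{[H_0]}\int_{[N]}F(uh\,a(y,n))f(h)\psi_\xi(u)^{-1}\,du\,dh=a_Fb_F(n)n^{-m/2}y^le^{-\kappa y}.\tag{2.1}$$

Let $t(h)$ be the Iwasawa height on $H(\mathbb A)$, and extend $f$ to $H(\mathbb A)$ by the Iwasawa decomposition. The Eisenstein series
$$E(s,h)=\sum_{\gamma\in P^\xi(\mathbb Q)\backslash H(\mathbb Q)}f(\gamma h)t(\gamma h)^{s+\rho}$$
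satisfies, for a fixed $c>0$,
$$\int_{[H]}F(h)E(s,h)\,dh=c\,a_F\,\kappa^{-(l-\rho+s)}\Gamma(l-\rho+s)D_F(s).\tag{2.2}$$

Multiply $Z(s)$ by its gamma and conductor factors, and by an even polynomial cancelling the poles away from $0$. After scaling, this gives a function $R(s)$ with these properties:

- $R(s)/Z(s)\to1$ as $s\to0$.
- $s^rR(s)$ is entire, and $R(s)\ll1+|s|^{-r}$ in vertical strips.
- $R(s)E(s,h)$ is entire and even in $s$. In vertical strips it has uniformly moderate growth in $h$.

Put $g_l(s)=\kappa^{-s}\Gamma(l-\rho+s)/\Gamma(l-\rho)$, so that $g_l(s)\ll l^{\Re s}$ in fixed strips. By (2.2), if $a_F\neq0$ then
$$L_F^*(s)=R(s)g_l(s)D_F(s)$$
is entire, even and bounded in strips, and $L_F^*(0)=L_F$. Since $E(s,h)$ is holomorphic at $s=0$, (2.2) also shows that $Z(0)=0$ would force $a_FL_F=0$.

### The Bergman kernel

Let $\mathcal H$ be the spherical Hecke algebra of all the unramified primes, with the characteristic function of $K_p$ at the other primes. We view the Satake transform $\hat\phi$ as a function on $\prod_p\mathfrak X_p$ and put $\|\phi\|=\sup|\hat\phi|$. The Plancherel formula gives $\sup|\phi|\le\|\phi\|$.

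Say that $\phi$ has *height at most $X$* if every $g$ in its support has $qg$ integral for some positive integer $q\le X$. Height is submultiplicative under convolution.

Let $J$ be the automorphy factor. On the index-two subgroup of $G(\mathbb R)$ preserving the domain, put
$$\Phi_l(g)=J(g,z_0)^{-l}\big(Q[gz_0-\bar z_0]/8\big)^{-l},$$
and extend by zero. This is the normalized lowest-weight matrix coefficient of the holomorphic discrete series. Put $d_l=\|\Phi_l\|_2^{-2}$ and $\Phi=\Phi_l\otimes\phi$. For large $l$, the Selberg–Godement formula is
$$\sum_{F\in\mathcal B_l}\hat\phi(F)F(g)\overline{F(g')}=d_l\sum_{\gamma\in G(\mathbb Q)}\Phi(g'^{-1}\gamma g).\tag{2.3}$$

Let $|\cdot|$ be the majorant norm attached to $z_0$, whose negative plane is spanned by $\xi$ and $\varepsilon_1-\varepsilon_1'$. Let $\|g\|$ be the operator norm of $g_\infty$. In Cartan coordinates $t_1\geq|t_2|$ we have $\|g\|=e^{t_1}$ and $|\Phi_l(g)|=\big(\frac12(\cosh t_1+\cosh t_2)\big)^{-l}$. Hence
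$$|\Phi_l(g)|\le\cosh\big(\tfrac12\log\|g\|\big)^{-2l}\le(\|g\|/4)^{-l}.\tag{2.4}$$

Suppose that $g,g'$ have norm at most $T$ and finite parts in a fixed compact set. Every $\gamma$ occurring in (2.3) then has a common denominator $O(X)$. Counting matrices gives, for $U\ge1$,
$$\#\{\gamma:\Phi(g'^{-1}\gamma g)\ne0,\ \|g'^{-1}\gamma g\|\le U\}\ll(XTU)^C.\tag{2.5}$$

Finally,
$$\Phi(-g)=(-1)^l\Phi(gh_*),\tag{2.6}$$
and right translation by $h_*$ multiplies both $f$ and $E(s,\cdot)$ by $(-1)^l$.

## 3. A uniform Petersson formula

For unramified $p$, let $\omega_p$ be the zonal spherical function of $\mathcal U_p$, and put
$$I_p(\phi_p;j,k)=p^{m(j+k)/2}\int_{H_0(\mathbb Q_p)}\int_{N(\mathbb Q_p)}\phi_p\big(a(p^{-k})uh\,a(p^j)\big)\psi_\xi(u)^{-1}\omega_p(h)\,du\,dh.$$
For the other primes put $I_p=\delta_{jk}$. Define $I(\phi;n,n')=\prod_pI_p(\phi_p;v_p(n),v_p(n'))$ for factorizable $\phi$, and extend linearly.

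**Proposition 4.** Fix $0<\delta<1$. If $\phi$ has height at most $X$ and $nn'X^2\le l^{2-\delta}$, then
$$\mathbb E_l\big[\hat\phi\,b(n)\overline{b(n')}\big]=I(\phi;n,n')+O_\delta(e^{-l}\|\phi\|).\tag{3.1}$$
Moreover,
$$\sum_F|a_F|^2\asymp d_l\,l^{m/2}(l/e\kappa)^{-2l}.\tag{3.2}$$

*Proof.* Take $y=l/\kappa$. In (2.3), apply the period (2.1) at $a(y,n)$ in the variable $g$, and its conjugate at $a(y,n')$ in $g'$.

*Terms with $\gamma\notin P(\mathbb Q)$.* Their absolute sum is left $P(\mathbb Q)$-invariant in both variables. We may therefore take $g=\omega a(y_1)$ and $g'=\omega'a(y_2)$. Here $y_1=y/n$ and $y_2=y/n'$ are real, and $\omega,\omega'$ lie in a fixed compact subset of $NH_0(\mathbb A)$. By symmetry assume $y_1\ge y_2$.

Write $\gamma\varepsilon_1=c_1\varepsilon_1+v+c_2\varepsilon_1'$. Then $(v,c_2)\ne0$, and the denominators are $O(X)$.

- If $c_2\ne0$, the last coordinate of $g'^{-1}\gamma g\varepsilon_1$ has size $\gg y_1y_2/X$.
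- If $c_2=0$, its middle component has size $\gg y_1/X$.

In both cases $\|g'^{-1}\gamma g\|\gg\sqrt{y_1y_2}/X\gg l^{\delta/2}$. By (2.4), (2.5) and a dyadic decomposition, these terms have total size $O(e^{-3l}\|\phi\|)$.

*Terms with $\gamma\in P(\mathbb Q)$.* By orthogonality on $[N]$, only elements fixing $\psi_\xi$ contribute. These form $\pm NH_0(\mathbb Q)$, and the two signs contribute equally by (2.6). Unfolding gives
$$2d_l\int_{H_0(\mathbb A)}\int_{N(\mathbb A)}\Phi\big(a(y,n')^{-1}uh\,a(y,n)\big)\psi_\xi(u)^{-1}\langle f(\cdot\,h),f\rangle\,du\,dh.$$

If $\phi_p=\mathbf 1_{K_p}$, the integrand at $p$ forces $j=k$, $h\in K_{0,p}$ and $u\in u(p^k\mathcal L_{1,p})$. The local integral is then $p^{-mk}\delta_{jk}$. Hence the finite places contribute $(nn')^{-m/2}I(\phi;n,n')$.

At infinity write $u=u(yv)$, where $v=x\xi/\sqrt\Delta+z$ and $z\perp\xi$. Up to a fixed positive constant, the real place contributes
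$$y^m\int_{\mathbb R^m}\Big((1+ix/\sqrt8)^2+|z|^2/8\Big)^{-l}e^{ilx/\sqrt2}\,dx\,dz.$$
The bracket has logarithm $ix/\sqrt2+|v|^2/8+O(|v|^3)$ near $0$. Its modulus is everywhere at least $(1+|v|^2/4)^{1/2}$. Rescale $v$ by $l^{-1/2}$ and use dominated convergence. The expression is asymptotic to $y^m(8\pi/l)^{m/2}\asymp l^{m/2}$.

The spectral side equals
$$(nn')^{-m/2}(l/e\kappa)^{2l}\sum_F|a_F|^2\hat\phi(F)b_F(n)\overline{b_F(n')}.$$
The case $\hat\phi=1$, $n=n'=1$ gives (3.2). Dividing by this case gives (3.1). ∎

## 4. The local measures

Let $p$ be unramified. If $\alpha_i$ are the standard parameters of a point of $\mathfrak X_p$, then
$$\sum_{j\ge0}b(p^j)T^j=\frac{(1-T^2)^\iota\prod_i(1-\beta_{p,i}p^{-1/2}T)}{\prod_i(1-\alpha_iT)}.\tag{4.1}$$
Thus each $b(p^j)$ is a Satake transform, and it is real on $\mathfrak X_p$. The element $b(p)$ has height at most $p$ and is $O(p^{m/2})$ on $\mathfrak X_p$.

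Satake transforms are dense in $C(\mathfrak X_p)$ by Stone–Weierstrass. By (3.1), the functional $\hat\phi\mapsto I_p(\phi;0,0)$ is a limit of probability measures. It therefore defines a probability measure $\mu_p$. Evaluating $\lim_l\mathbb E_l[\hat\phi\,b(p^j)b(p^k)]$ in two ways gives
$$I_p(\phi;j,k)=\int\hat\phi\,b(p^j)b(p^k)\,d\mu_p.\tag{4.2}$$
In particular, the $b(p^j)$ are orthonormal.

For $\Re s>-1/2$, the series $D_p(s)=\sum_jb(p^j)p^{-j(1/2+s)}$ therefore converges in $L^2(\mu_p)$. The measures
$$\Lambda_p=D_p(0)\mu_p,\qquad\mu_{p,s}=(1-p^{-1-2\Re s})|D_p(s)|^2\mu_p$$
have total mass one. Put $\Lambda_S=\bigotimes_{p\in S}\Lambda_p$, and write $\mathbb E^{(s)}$ for integration against $\bigotimes_p\mu_{p,s}$.

By (4.2), $\Lambda_p(\hat\phi)=\sum_jp^{-j/2}I_p(\phi;j,0)$. This is the Mellin transform $\widehat{\mathscr W}_p(\phi;0)$ of [T, §5]. Its evaluation in [T, §5.1] identifies $\Lambda_p$ with [T, (1.5)] when $\mathcal U_p$ is tempered.

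At each remaining prime, let $z_p$ be uniformly distributed on the unit circle and put $b(p^j)=z_p^j$. Write $\mathbb E$ for expectation on the product of all the local probability spaces. The $b(n)$ are orthonormal, and
$$I(\phi;n,n')=\mathbb E[\hat\phi\,b(n)\overline{b(n')}].$$
For $\Re s>0$, the series $D(s)=\sum_nb(n)n^{-1/2-s}$ converges in $L^2$. Independence gives
$$\mathbb E\big[\hat\phi\,|D(s)|^2\big]=\zeta(1+2\Re s)\,\mathbb E^{(s)}\hat\phi.\tag{4.3}$$

**Lemma 5.** If $|\beta_{p,i}|\le p^{1/2}$ for all $i$, then $|b(p)|\le2m+1$ holds $\mu_p$-almost everywhere.

*Proof.* By orthonormality, the series (4.1) has radius of convergence at least $1$ almost everywhere. Its numerator has no zero in $|T|<1$, so every $|\alpha_i|\le1$. There are at most $m+2$ of the $\alpha_i$ and at most $m-1$ of the $\beta_{p,i}$. ∎

**Lemma 6.** For real $t$, the Hecke operator $\phi|_{H(\mathbb A_f)}$ acts on $E(it,\cdot)$ by the scalar $\mathbb E^{(it)}\hat\phi$.

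*Proof.* It suffices to treat one unramified prime. For $d\in\mathbb Z$ and $x\in\mathbb Q_p$, put
$$\vartheta_d(x)=\int_{H_0(\mathbb Q_p)}\int_{N^\xi(\mathbb Q_p)}\phi\big(u(x\xi)uh\,a(p^d)\big)\omega_p(h)\,du\,dh.$$
By the Iwasawa decomposition of $H(\mathbb Q_p)$, the scalar is $\sum_dp^{-d(it-\rho)}\vartheta_d(0)$.

Since $\phi$ is bi-$K_p$-invariant, $\vartheta_d$ is invariant under multiplication by units and under translation by $\mathbb Z_p+p^d\mathbb Z_p$. Fourier inversion therefore gives
$$\vartheta_d(0)=(1-p^{-1})\sum_{k\ge\max(0,-d)}p^{-k}\hat\vartheta_d(p^k).$$
A change of variables gives $I_p(\phi;j,k)=p^{m(j-k)/2}\hat\vartheta_{j-k}(p^k)$. As $m/2-\rho=1/2$, the scalar equals
$$(1-p^{-1})\sum_{j,k\ge0}p^{-j(1/2+it)-k(1/2-it)}I_p(\phi;j,k).$$
By (4.2), this is $\int\hat\phi\,d\mu_{p,it}$. ∎

## 5. The first moment

Fix a sufficiently small $\delta>0$ and put $Y=\delta\log l$. A quantity is *negligible* if it is $O_{A,\delta}(l^{-A}\|\phi\|)$ for every $A$.

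Let $w$ be the two-sided Laplace transform of a smooth even function supported in $[-1,1]$ with integral one. Then $w$ is even, $w(0)=1$, and $w(s)\ll_Be^{|\Re s|}(1+|s|)^{-B}$. Since $L_F^*$ is even,
$$L_F=\frac1{\pi i}\int_{(A)}L_F^*(s)\,w(Ys)\,\frac{ds}s.\tag{5.1}$$

Put $\mathcal D_\phi(s)=\sum_nI(\phi;n,1)n^{-1/2-s}$. Its coefficients are at most $\|\phi\|$ in modulus. They vanish when $n$ exceeds the height of $\phi$, because $uh\,a(n)$ has an entry $n^{-1}$. For $\Re s>-1/2$,
$$\mathcal D_\phi(s)=\int\hat\phi\,\prod_pD_p(s)\,d\mu_p,$$
where the product is over the primes on which $\phi$ depends.

**Proposition 7.** If $\phi$ has height at most $l^{1/3}$, then up to a negligible error
$$\mathbb E_l[\hat\phi L]=\begin{cases}2Z_0\mathcal D_\phi(0),&r=0,\\[2pt]2Z_0\big(\mathsf l\,\mathcal D_\phi(0)+\mathcal D_\phi'(0)\big),&r=1.\end{cases}$$
Here $\mathsf l=\log l+O(1)$ is independent of $\phi$.

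*Proof.* Expand $D_F$ in (5.1). The weight of $b_F(n)n^{-1/2}$ is $O_A((le^Y/n)^A)$, so the terms with $n>l^{1+2\delta}$ are negligible. Proposition 4 applies to the others and gives
$$\frac1{\pi i}\int_{(A)}R(s)g_l(s)\mathcal D_\phi(s)w(Ys)\frac{ds}s.$$
Move the contour to $\Re s=-A$. The new integral is $O\big(\|\phi\|\,l^{1-A(2/3-\delta)}\big)$. The residue at $0$ gives the stated main term. ∎

This proves the first assertion of Theorem 1.

## 6. The second moment

Split $w(Ys)/s=k_1(s)+k_2(s)$, where
$$k_1(s)=\frac{w(Ys)}s\big(2e^{-3Ys}-e^{-6Ys}\big),\qquad k_2(s)=\frac{w(Ys)}s\big(1-e^{-3Ys}\big)^2.$$
This splits (5.1) as $L=L^{(1)}+L^{(2)}$. Throughout this section, $\phi$ has height at most $X=l^{\delta/2}$, and $\hat\phi\ge0$ on $\prod_p\mathfrak X_p$.

### The short Dirichlet polynomial

We have $L_F^{(1)}=\sum_nb_F(n)n^{-1/2}V(n)$, where
$$V(n)=\frac1{\pi i}\int_{(A)}R(s)g_l(s)k_1(s)n^{-s}\,ds\ll_A(le^{-2Y}/n)^A.$$
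The sum may be truncated at $n\le l^{1-\delta}$. Proposition 4 then gives, up to a negligible error,
$$\mathbb E_l\big[\hat\phi|L^{(1)}|^2\big]=\mathbb E\Big[\hat\phi\,\Big|\sum_nb(n)n^{-1/2}V(n)\Big|^2\Big].\tag{6.1}$$

Take $\sigma=1/\log l$. In $L^2$, the inner sum equals $\frac1{\pi i}\int_{(\sigma)}Rg_lk_1D\,ds$. On this line,
$$Rg_lk_1\ll_{B,\delta}(\log l)^{r+1}(1+|t|\log l)^{-B}.$$
Cauchy–Schwarz and (4.3) give
$$\mathbb E_l\big[\hat\phi|L^{(1)}|^2\big]\ll_{B,\delta}(\log l)^{2r+2}\int_{\mathbb R}\frac{\mathbb E^{(\sigma+it)}\hat\phi}{(1+|t|\log l)^B}\,dt+\frac{\|\phi\|}l.\tag{6.2}$$

### The period over H

The piece $L^{(2)}$ involves $n$ up to about $l^{1+\delta}$, so its square is beyond the range of Proposition 4.

**Proposition 8.** We have
$$\mathbb E_l\big[\hat\phi|L^{(2)}|^2\big]\le C_B\,Y^{2r+2}\int_{\mathbb R}\frac{\mathbb E^{(it)}\hat\phi}{(1+Y|t|)^B}\,dt+O_\delta\Big(\frac{\|\phi\|}l\Big),$$
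where $C_B$ is independent of $\delta$.

*Proof.* The function $Rk_2$ is entire. Put
$$\chi(t)=\frac1{\pi i}\int_{(A)}R(s)k_2(s)t^{s+\rho}\,ds,\qquad\Psi(h)=\sum_{\gamma\in P^\xi(\mathbb Q)\backslash H(\mathbb Q)}f(\gamma h)\chi(t(\gamma h)).$$
By (2.2),
$$\int_{[H]}F\Psi=c\,a_F\kappa^{-(l-\rho)}\Gamma(l-\rho)L_F^{(2)}.$$
Now (2.3), (3.2) and Stirling's formula give
$$\mathbb E_l\big[\hat\phi|L^{(2)}|^2\big]\asymp l^{m/2}\int_{[H]}\int_{[H]}\sum_\gamma\Phi(h'^{-1}\gamma h)\Psi(h)\overline{\Psi(h')}\,dh\,dh'.\tag{6.3}$$

*Terms with $\gamma\in\pm H(\mathbb Q)$.* By (2.6), these contribute $2\langle\Psi_1,\Psi\rangle$ to the double integral, where $\Psi_1(h')=\int_{H(\mathbb A)}\Phi(h)\Psi(h'h)\,dh$.

This convolution multiplies $E(s,\cdot)$ by a scalar $\mathcal J(s)$, holomorphic and bounded in any fixed strip for large $l$. By (2.4), the $L^1$-norm of $\Phi_l$ on $H(\mathbb R)\cong O(m,1)$ is $O(l^{-m/2})$. Unitarity at infinity and Lemma 6 therefore give
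$$|\mathcal J(it)|\ll l^{-m/2}\,\mathbb E^{(it)}\hat\phi.$$

By evenness, the constant term of $R(s)E(s,h)$ is
$$f(h)t(h)^\rho\big(R(s)t(h)^s+R(-s)t(h)^{-s}\big).$$
Unfold $\Psi$ in $\langle\Psi_1,\Psi\rangle$, move the contours to $\Re s=0$, and apply Mellin–Parseval. For all choices of signs,
$$|R(\pm it)k_2(\pm it)|\ll_BY^{r+1}(1+Y|t|)^{-B}.$$
This gives the first term of the proposition.

*The size of $\Psi$.* Shifting contours gives, for $A\geq1$,
$$\chi(t)\ll_At^\rho\min\big((te^Y)^A,(te^{-7Y})^{-A}\big).$$
On a Siegel set of $H$ we have $\|h\|\asymp t(h)$ and $\sum_\gamma t(\gamma h)^{2\rho+1}\ll t(h)^{2\rho+1}$. Also $t(\gamma h)\ll1/t(h)$ for $\gamma\notin P^\xi(\mathbb Q)$. It follows that
$$\Psi(h)\ll_Ae^{CY}\big(1+t(h)e^{-7Y}\big)^{-A}.\tag{6.4}$$

*The remaining terms.* We take absolute values and integrate over the Siegel set. By (6.4), (2.4) and (2.5), we may assume $t(h),t(h')\le e^{8Y}$, at negligible cost. By (2.4) and (2.5), we may also assume
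$$\log\|h'^{-1}\gamma h\|\le\eta:=l^{-1/2}\log l.\tag{6.5}$$
Only $O(l^{C\delta})$ elements $\gamma$ now occur, since their entries and denominators are $O(l^{C\delta})$.

Fix one, and write $\gamma^{-1}\xi=c_\gamma\xi+v$ with $v\perp\xi$. Since $\gamma\notin\pm H(\mathbb Q)$, the rational vector $v$ is non-zero. Its denominator is $O(X)$. The vector $\xi$ lies in the negative plane at $z_0$, so (6.5) forces the positive component of $h_\infty^{-1}v$ to have length $O(\eta)$.

If $Q[v]\ge0$, this gives $|h_\infty^{-1}v|\ll\eta$. For small $\delta$ that contradicts $|h_\infty^{-1}v|\ge|v|/\|h\|\gg l^{-C\delta}$.

Hence $Q[v]<0$ and $|Q[v]|^{1/2}\gg1/X$. Both $v$ and $h_\infty$ determine points of the real hyperbolic $m$-space of $H$. If $d$ is their distance, the positive component has length $|Q[v]|^{1/2}\sinh d$. So $d\ll X\eta$, which confines $h$ to a set of measure $O((X\eta)^m)$. Given $h$, condition (6.5) confines $h'$ to a set of measure $O(\eta^m)$.

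The remaining terms therefore contribute
$$\ll\|\phi\|\,l^{m/2+C\delta}\eta^{2m}=\|\phi\|\,l^{-m/2+C\delta}(\log l)^{2m}$$
to (6.3). This is $O(\|\phi\|/l)$, since $m\ge3$ and $\delta$ is small. ∎

Combining (6.2) and Proposition 8 gives, for fixed $\delta$,
$$\mathbb E_l\big[\hat\phi|L|^2\big]\ll_B(\log l)^{2r+1}\sup_{0\le\Re s\le1/\log l}\frac{\mathbb E^{(s)}\hat\phi}{(1+|s|\log l)^B}+\frac{\|\phi\|}l.\tag{6.6}$$

### End of the proof of Theorem 1

For $n\le le^{-8Y}$, moving the contour to the left gives
$$V(n)=2Z_0\big(\log(l/n)+O(1)\big)^r+O_\delta(l^{-1}).$$
For $le^{-8Y}<n\le l$, integration on $\Re s=1/Y$ gives $V(n)\ll Y^r$. By (6.1) and orthonormality,
$$\mathbb E_l|L^{(1)}|^2=\Big(\frac{4|Z_0|^2}{2r+1}+O(\delta)+o(1)\Big)(\log l)^{2r+1}.$$
Proposition 8 gives $\mathbb E_l|L^{(2)}|^2\ll(\delta\log l)^{2r+1}$ for large $l$. Apply the triangle inequality in $L^2$, let $l\to\infty$, and then let $\delta\to0$. ∎

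## 7. Proof of Theorem 2

For even $\ell$, put $e_\ell(x)=\sum_{k\le\ell}x^k/k!$. As in [RS], for real $x$ we have
$$e_\ell(x)>0,\qquad e_\ell(x)e_\ell(-x)\ge1.$$
Indeed, the product has derivative $x^\ell\big(e_\ell(x)-e_\ell(-x)\big)/\ell!$, which has the sign of $x$. This proves the second inequality, and the first follows from it.

Let $p_0$ exceed the primes of $S$, the ramified primes and the exceptions to (G). Take an integer $k_0\ge1$ and a small $\theta>0$. Put
$$x=l^\theta,\qquad x_j=x^{e^{-j}},\qquad\ell_j=2(k_0+j),$$
$$\mathcal P_j=\sum_{\max(p_0,x_{j+1})<p\le x_j}\frac{b(p)}{\sqrt p},\qquad M_\pm=\prod_{j\ge0:\ x_j>p_0}e_{\ell_j}(\pm\mathcal P_j).$$

The $M_\pm$ are Satake transforms. They satisfy $M_\pm>0$ and $M_+M_-\ge1$ on all of $\prod_p\mathfrak X_p$, including the non-tempered points. Since $\sum_j\ell_je^{-j}\le6k_0$, they have height at most $x^{6k_0}$. For large $p_0$, their norm is at most $x^{6k_0m}$.

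**Lemma 9.** Suppose $|\Re s|\le1/\log x$. For $p_0<p\le x$, let $(\nu_p,\lambda_p)$ be one of the three families
$$(\mu_p,\,0),\qquad(D_p(s)\mu_p,\,p^{-s}),\qquad(\mu_{p,s},\,2\Re\,p^{-s}).$$
Put $\nu=\bigotimes_p\nu_p$. If $p_0$ and $k_0$ are large in terms of $m$, then for $q=1,2$,
$$\int M_\pm^q\,d\nu=(1+\varepsilon)\exp\sum_{p_0<p\le x}\frac{\pm q\lambda_p+q^2/2}p,\qquad|\varepsilon|\le\tfrac12.$$

*Proof.* We have $|p^{-s}|\le e$. Each $\nu_p$ has mass one. By orthonormality, its density with respect to $\mu_p$ is $1+\lambda_pb(p)/\sqrt p$ plus a term of $L^1$-norm $O(1/p)$. By Lemma 5, for complex $|z|\le4$,
$$\int e^{zb(p)/\sqrt p}\,d\nu_p=\exp\Big(\frac{z\lambda_p+z^2/2}p+O(p^{-3/2})\Big).$$

In each block of primes, $\sum1/p\ll1$. Hence $G_j(z)=\int e^{z\mathcal P_j}d\nu$ satisfies $|G_j(z)|\asymp1$ for $|z|\le4$. Apply Cauchy's estimates to $G_j(z_1)$ and $G_j(z_1+z_2)$ on $|z_i|\le2$. Truncating their Taylor series gives
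$$\int e_{\ell_j}(\pm\mathcal P_j)^q\,d\nu=G_j(\pm q)\big(1+O(2^{-\ell_j})\big).$$
Multiplying over the disjoint blocks gives the claim, with $\varepsilon\ll4^{-k_0}+p_0^{-1/2}$. ∎

Fix such $p_0$ and $k_0$, and require $12k_0m\theta\le\delta/4$. Propositions 4 and 7 and the bound (6.6) then apply to $M_\pm$ and $M_-^2$. Put
$$W=\exp\sum_{p_0<p\le x}\frac1p\asymp\log l.$$
For $|\Re s|\le1/\log x$, Mertens' estimates give
$$\sum_{p\le x}\frac{|1-p^{-s}|}p\ll\log(2+|s|\log x).\tag{7.1}$$
Thus Lemma 9 gives $\mathbb E^{(s)}M_-^q\ll W^{q^2/2-2q}(2+|s|\log l)^C$. Using (3.1) and (6.6), we obtain
$$\mathbb E_lM_+\ll(\log l)^{1/2},\qquad\mathbb E_l[M_-|L|^2]\ll(\log l)^{2r-1/2},\qquad\mathbb E_l[M_-^2|L|^2]\ll(\log l)^{2r-1}.\tag{7.2}$$

**Proof of (a).** Since $M_+M_-\ge1$, Cauchy–Schwarz gives
$$\mathbb E_l|L|\le\big(\mathbb E_lM_+\cdot\mathbb E_l[M_-|L|^2]\big)^{1/2}\ll(\log l)^r.$$
The lower bound follows from the first moment.

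**Proof of (b).** By (a), the functionals in (b) are uniformly bounded on $C(\mathfrak X_S)$. By Theorem 1, they converge to $\Lambda_S$ on a dense subspace. They therefore converge on all of $C(\mathfrak X_S)$.

**Proof of (c).** By Lemma 9 and (7.1), $|\mathcal D_{M_-}(s)|\asymp W^{-1/2}$ for $|s|\le1/\log x$, with constants independent of $\theta$. Cauchy's estimate gives $\mathcal D_{M_-}'(0)\ll\theta W^{-1/2}\log l$. If $\theta$ is small enough, Proposition 7 yields
$$|\mathbb E_l[M_-L]|\gg(\log l)^{r-1/2}.\tag{7.3}$$

By (7.2) and (7.3), the functionals
$$\alpha\mapsto\mathbb E_l[\alpha(\nu_S)M_-L]\big/\mathbb E_l[M_-L]$$
are uniformly bounded. For a fixed $\phi$ at $S$ we have $\mathcal D_{\phi M_-}=\mathcal D_\phi\mathcal D_{M_-}$. Proposition 7 then shows that their values at $\hat\phi$ tend to $\mathcal D_\phi(0)=\Lambda_S(\hat\phi)$. So these functionals also converge to $\Lambda_S$.

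Choose a continuous $\alpha$ supported in $\mathcal N$, with $|\alpha|\le1$ and $\Lambda_S(\alpha)\ne0$. For large $l$,
$$\mathbb E_l\big[\mathbf 1(L\ne0,\ \nu_S\in\mathcal N)\big]\ge\frac{|\mathbb E_l[\alpha(\nu_S)M_-L]|^2}{\mathbb E_l[M_-^2|L|^2]}\gg1.\qquad∎$$

## 8. Proof of Theorem 3

The *exponents* of an unramified representation at $p$ are the numbers $\log_p|\beta|$, where $\beta$ runs over its standard parameters. Write $m-1=2k$, and suppose $\mathcal U$ is tempered at the unramified prime $p_1$. This prime is odd, because $\mathcal L$ is an even lattice of odd rank.

**Theta lifting.** By Rallis's tower property [R2], the first non-zero theta lift of $\mathcal U$ to a group $\mathrm{Sp}_{2n}$ is cuspidal. If $n=0$, then $\mathcal U$ is trivial, temperedness forces $k=1$, and (G) is clear. Otherwise let $\pi$ be an irreducible summand of the lift.

At each unramified $p$, the representation $\pi_p$ is unramified [MVW, Ch. 5]. Its exponents are given by [R1]:

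- If $n\ge k$, they are those of $\mathcal U_p$ together with $0,\pm1,\dots,\pm(n-k)$.
- If $n<k$, the exponents of $\mathcal U_p$ are those of $\pi_p$ together with $0,\pm1,\dots,\pm(k-n-1)$.

In the second case, temperedness at $p_1$ forces $n=k-1$. In both cases, then, the non-zero exponents of $\pi_p$ are those of $\mathcal U_p$ together with the set
$$\mathcal E=\{j\in\mathbb Z:0<|j|\le n-k\}.$$

**Transfer.** Cai, Friedberg and Kaplan [CFK, Theorem 0.1 and §2] construct an automorphic representation $\Pi$ of $\mathrm{GL}_{2n+1}(\mathbb A)$ that is the unramified transfer of $\pi$ at every prime where $\pi$ is unramified. If $\pi$ is unramified everywhere, one freely chosen prime is excluded; we choose it different from $p_1$. Their proof does not use the trace formula.

By Langlands, $\Pi$ is a constituent of a representation induced from $\bigotimes_i\tau_i|\det|^{s_i}$, with $\tau_i$ unitary cuspidal and $s_i$ real. The exponents of $\pi_p$ therefore split into blocks indexed by $i$. The $i$-th block has mean $-s_i$, and it lies in the open interval of length one centred at $-s_i$ [JS].

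At $p_1$ all exponents are integers, so each block is constant. Each non-zero exponent at $p_1$ occurs only once. Hence the blocks with $s_i\ne0$ have size one, and together they make up $\mathcal E$.

At every other prime where the transfer is valid, these blocks again contribute exactly $\mathcal E$. All other blocks lie in $(-\frac12,\frac12)$. So the exponents of $\mathcal U_p$ lie in $(-\frac12,\frac12)$, which proves (G).

**The statements of [T].** If $S=\emptyset$, they concern only the first moment. If $Z(0)=0$, the measures vanish identically. In every other case, their hypotheses now imply (G).

Tsuzuki's measure $\mu_l^{\xi,\mathcal U}$ is a positive linear combination of the measures $\alpha\mapsto\mathbb E_l[\alpha(\nu_S)L]$, as $f$ runs over a basis of the $(-1)^l$-eigenspace of $\tau$. Theorem 2(b) therefore gives
$$\mu_l^{\xi,\mathcal U}\big/\mu_l^{\xi,\mathcal U}(1)\longrightarrow\Lambda_S\quad\text{weakly}.$$
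The total mass $\mu_l^{\xi,\mathcal U}(1)$ is evaluated unconditionally in [T, Theorems 1.1, 1.2]. This gives [T, Theorem 1.4].

Finally, a unitary parameter $\nu$ is Weyl-conjugate to $-\bar\nu$. Near a regular tempered parameter this forces $\nu=-\bar\nu$. So every non-empty open subset of the tempered locus contains a non-empty open subset of $\mathfrak X_S$. By [T, (1.5)], the support of $\Lambda_S$ is the whole tempered locus. Theorem 2(c) now gives [T, Corollary 1.5] with a positive weighted proportion. ∎

## References

[B] V. Blomer, *Spectral summation formula for GSp(4) and moments of spinor L-functions*, J. Eur. Math. Soc. 21 (2019); arXiv:1602.00780.

[BD] V. Blomer, S. Das, *Moments and joint nonvanishing of symplectic L-functions*, arXiv:2604.21195.

[BPU] D. Borthwick, T. Paul, A. Uribe, *Legendrian distributions with applications to relative Poincaré series*, Invent. Math. 122 (1995).

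[CFK] Y. Cai, S. Friedberg, E. Kaplan, *Doubling constructions: Global functoriality for non-generic cuspidal representations*, arXiv:1802.02637.

[JS] H. Jacquet, J. Shalika, *On Euler products and the classification of automorphic representations I*, Amer. J. Math. 103 (1981).

[KL] A. Knightly, C. Li, *On the distribution of Satake parameters for Siegel modular forms*, arXiv:1605.03792.

[KST] E. Kowalski, A. Saha, J. Tsimerman, *Local spectral equidistribution for Siegel modular forms and applications*, Compos. Math. 148 (2012).

[KT] S. Kuga, M. Tsuzuki, *An asymptotic formula of spectral average of central L-values on GSp(2) for square free levels*, arXiv:2410.03166.

[MS] A. Murase, T. Sugano, *On standard L-functions attached to automorphic forms on definite orthogonal groups*, Nagoya Math. J. 152 (1998).

[MVW] C. Mœglin, M.-F. Vignéras, J.-L. Waldspurger, *Correspondances de Howe sur un corps p-adique*, Lecture Notes in Math. 1291 (1987).

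[R1] S. Rallis, *Langlands' functoriality and the Weil representation*, Amer. J. Math. 104 (1982).

[R2] S. Rallis, *On the Howe duality conjecture*, Compos. Math. 51 (1984).

[RS] M. Radziwiłł, K. Soundararajan, *Moments and distribution of central L-values of quadratic twists of elliptic curves*, Invent. Math. 202 (2015).

[S] T. Sugano, *On Dirichlet series attached to holomorphic cusp forms on SO(2,q)*, Adv. Stud. Pure Math. 7 (1985).

[T] M. Tsuzuki, *Spectral average of central values of automorphic L-functions for holomorphic cusp forms on SO₀(m,2) II*, arXiv:1906.01172.

[T2] M. Tsuzuki, *Weighted equidistribution theorem for Siegel modular forms of degree 2*, arXiv:2001.02859.

[Z] S. Zhao, *Weighted low-lying zeros of L-functions attached to Siegel modular forms*, arXiv:2403.19687.
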